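# A short proof of the Burns–Chinburg–Köck formula for all tame covers of Dedekind schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck asked whether a Riemann–Roch formula for symmetric powers of Galois modules holds for every tame Galois cover of Dedekind schemes. He proved it in several special cases, and in general after a completion. We prove the formula in all cases, without completion, by one elementary argument using fixed points of finite sets and Brauer characters.

## 1. Introduction

Let $Y$ be a Dedekind scheme (Noetherian, regular, irreducible, of dimension at most 1) with function field $E$. Let $F/E$ be a Galois extension with group $G$ of order $n$, and let $f\colon X\to Y$ be the normalization of $Y$ in $F$. We assume that $f$ is tamely ramified, and write $\mathcal D$ for its different.

Put $R=\mathcal O_YG$. A coherent $R$-module is *locally free* if its stalks are free over the rings $\mathcal O_{Y,y}G$. The class group $\operatorname{Cl}(R)$ is the rank zero part of the Grothendieck group of these modules. Let $K_0(G,X)$ be the Grothendieck group of $G$-equivariant vector bundles on $X$. By Noether's theorem (recovered in §3), there is a homomorphism
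$$c\colon K_0(G,X)\to \operatorname{Cl}(R),\qquad c(\mathcal E)=[f_*\mathcal E]-\operatorname{rank}(\mathcal E)[R].$$

Fix positive integers $k,k'$ with $kk'=1+mn$ for an integer $m$. Let $\psi^k$ be the Adams operation on $K_0(G,X)$, and let $\sigma^k$ be the symmetric power operation on $\operatorname{Cl}(R)$, recalled in §2.

**Theorem.** *For every $\xi\in K_0(G,X)$,*
$$\sigma^k(c(\xi))=c\Big(\sum_{i=0}^{k'-1}[\mathcal D^{-ik}]\cdot\psi^k(\xi)\Big)\quad\text{in }\operatorname{Cl}(R)/\operatorname{Ind}_1^G\operatorname{Cl}(\mathcal O_Y).\tag{1}$$

### Previous results

Köck [K1] asked whether (1) always holds. He obtained the following results, by four different arguments.

- Formula (1) holds for $k=1$ (Theorem A(a)). The proof uses generalizations of Chase's structure theorems for torsion Galois modules [C].
- It holds if $G$ is abelian and $f$ is unramified (Theorem A(b)). The proof uses power operations on $K_1$ and on relative $K$-groups, a lift to characteristic zero, and a theorem of Waterhouse [W].
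- It holds after applying the Cartan map to $\hat K_0(G,Y)[k^{-1}]$, the completion at the augmentation ideal, and dividing by the ideal generated by $\operatorname{Ind}_1^GK_0(Y)$ (Theorem B). The proof uses Theorem A(a) and the equivariant Adams–Riemann–Roch theorem [K3].
- It holds for rings of integers in number fields, and for smooth projective curves over finite fields of characteristic prime to $n$ (Theorem 3.5(a),(b)). This is the formula of Burns and Chinburg [BC], translated by Hom-descriptions of the class group [K1, K2].

Pappas [P] later proved a higher-dimensional analogue for projective schemes over $\mathbb Z$, using localization in equivariant $K$-theory. I know of no earlier proof of (1) in general, and no simpler proof of Theorems A and B than Köck's.

### What is new

The Theorem answers Köck's question. The first, second and fourth results above are special cases of it, and Theorem B is its image under the Cartan map. As in those theorems, $k'$ is an inverse of $k$ modulo the order of $G$. The variant with the exponent of $G$ in [K1, Remark 3.7] is not considered.

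The proof uses none of the results or methods listed above. We attach two invariants to each module that occurs: a finite $G\times G$-set, called its *shape*, and a Brauer character at each closed point, called its *defect*. Together they determine the class of a formal sum of such modules (Proposition 4). Both are then computed from the generating function of the symmetric powers.

Besides the local structure of tame extensions [S], we use these textbook facts (see [CR] for the last two).

- **Galois descent.** Let $A'/A''$ be a Galois extension of fields, or an unramified Galois extension of complete discrete valuation rings, with group $H$. Then $A'\otimes_{A''}M^H=M$ for every $A'$-module $M$ with semilinear $H$-action.
- **Burnside.** An element of the Burnside ring of a finite group is determined by the ring homomorphisms $S\mapsto|S^H|$, where $H$ runs over all subgroups.
- **Brauer.** Over any field $\kappa$, finitely generated projective $\kappa G$-modules with the same Brauer character are isomorphic.

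If $\dim Y=0$ the class group is zero, so we assume $\dim Y=1$.

## 2. Symmetric powers

We first recall the definition of $\sigma^k$. It follows Köck, who credits the observation on stabilizers to Greither [K2, §1].

A *lattice* is a coherent $R$-module without $\mathcal O_Y$-torsion. Tensor products and symmetric powers are taken over $\mathcal O_Y$, with diagonal $G$-action. A lattice has *weight* $i\ge0$ if each stalk has a basis permuted by $G$ with all stabilizers of order dividing $i$. Let $K^{(i)}$ be the Grothendieck group of lattices of weight $i$. The tensor product makes $K=\bigoplus_iK^{(i)}$ a commutative graded ring. Since $k$ is prime to $n$, both "weight 1" and "weight $k$" mean "locally free".

If a subgroup $H$ fixes a multiset of size $i$ in a free $G$-set, then $|H|$ divides $i$. So $\operatorname{Sym}^iP$ has weight $i$ when $P$ is locally free. Short exact sequences of locally free modules split on stalks. The usual filtration of symmetric powers therefore shows that
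$$\sigma_t(P)=\sum_{i\ge0}[\operatorname{Sym}^iP]\,t^i$$
extends to a homomorphism $\sigma_t\colon K^{(1)}\to1+tK[[t]]$. The operation $\sigma^k$ is the coefficient of $t^k$.

Call two lattices *locally isomorphic* if their stalks at every point are isomorphic. The differences $[M]-[M']$ of locally isomorphic lattices of the same weight span an ideal $J\subset K$. The next lemma is a classical moving argument; compare [K1, Proposition 2.6].

**Lemma 1.** $J^2=0$.

*Proof.* Call such a difference *elementary at* a closed point $y$ if $M'\subset M$, with equality away from $y$.

Given locally isomorphic $M,M'$ and a closed point $y_0$, identify their generic fibres using an isomorphism $M_{y_0}\cong M'_{y_0}$. They then differ at only finitely many points, none equal to $y_0$. Choose a nonzero ideal $\mathfrak a\subset\mathcal O_Y$, trivial at $y_0$, with $\mathfrak aM\subset M'$. Pass from $\mathfrak aM$ to $M$, and from $\mathfrak aM$ to $M'$, one stalk at a time. This writes $[M]-[M']$ as a signed sum of differences that are elementary at points other than $y_0$.

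It therefore suffices to multiply two differences $[M]-[M']$ and $[N]-[N']$ that are elementary at distinct points. At every point $M'=M$ or $N'=N$, so
$$0\to M'\otimes N'\to(M\otimes N')\oplus(M'\otimes N)\to M\otimes N\to0$$
is exact. Hence the product is zero. ∎

Locally free modules of equal rank have locally isomorphic symmetric powers. Thus $\sigma_t$ maps $\operatorname{Cl}(R)$ into $1+tJ[[t]]$. By Lemma 1, $\sigma^k$ is an additive endomorphism of $\operatorname{Cl}(R)$.

## 3. Shapes and defects

### Local notation

For each closed point $y\in Y$, let $\mathfrak m=\mathfrak m_y$ be its ideal and $\kappa$ its residue field. Fix $x\in X$ over $y$. Let $A$ be the completion of $\mathcal O_{X,x}$, with fraction field $F_x$. Let $D\supset I$ be the decomposition and inertia groups, and put $e=e_y=|I|$.

The ring $A_0=A^I$ is unramified over $\hat{\mathcal O}_{Y,y}$, with group $D/I$. By tameness, $e$ is invertible in $A_0$, and $A$ has a uniformizer $\pi$ with $\pi^e\in A_0$ and $A=\bigoplus_{j=0}^{e-1}\pi^jA_0$. The map $\chi(g)=g(\pi)/\pi$ is a faithful character $I\to A_0^\times$. The different has valuation $e-1$ at $x$.

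Fix an algebraic closure $\bar\kappa$ of $A/\pi$, and embed its group of $n$-th roots of unity in $\mathbb C^\times$. For a representation $W$ over $\kappa$ or $A/\pi$, let $\beta(W)$ be its Brauer character. It is defined on the elements $g\in G$ whose order is invertible in $\kappa$, and its value is the sum of the lifted eigenvalues of $g$. Put $\rho=\beta(\kappa G)$.

### Lattices from finite sets

Let $\Gamma=G_1\times G_2$, where both factors are copies of $G$. The first will carry the Galois action and the second the module structure. For a finite $\Gamma$-set $S$ and a nonzero $G$-stable fractional ideal $L$ on $X$, put
$$L\langle S\rangle=(f_*L\otimes_{\mathbb Z}\mathbb ZS)^{G_1}.$$
Here $G_1$ acts diagonally, and $G=G_2$ acts through $S$ alone. This is a lattice with generic fibre $(FS)^{G_1}$.

Galois descent gives $F\otimes_E(FS)^{G_1}=FS$. So for any lattice $\Lambda$ with this generic fibre, we can identify $A\otimes_{\mathcal O_{Y,y}}\Lambda_y$ with the $A$-span $A\Lambda$ of $\Lambda_y$ in $F_xS$. The idea of comparing lattices after such an extension of scalars goes back to Chase [C].

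Let $I\subset G_1$ act $A$-*linearly* on $AS$ by permuting the basis. Let $V_j\subset AS$ be the eigenspace of $\chi^{-j}$. It depends only on $j$ modulo $e$, and $AS$ is the direct sum of these $e$ eigenspaces.

**Lemma 2.** *If $L$ has valuation $a$ at $x$, then $A\,L\langle S\rangle=\bigoplus_{j=a}^{a+e-1}\pi^jV_j$.*

*Proof.* Let $D$ act diagonally on
$$U=\pi^aA\otimes\mathbb ZS=\bigoplus_{j=a}^{a+e-1}\pi^jA_0S.$$
The completion of $(f_*L)_y$ is a product over the points above $y$, which $G$ permutes transitively. Invariants commute with completion, so projection to the factor at $x$ identifies the completion of $L\langle S\rangle_y$ with $U^D$. By Galois descent, $U^D$ spans $U^I$ over $A_0$. Finally, $U^I=\bigoplus_j\pi^j(V_j\cap A_0S)$, and $V_j\cap A_0S$ spans $V_j$ over $A$. ∎

**Definition.** A *diagonal lattice of shape $S$* is a lattice $\Lambda$ with generic fibre $(FS)^{G_1}$, equipped at each closed point $y$ with a grading $AS=\bigoplus_{j\in\mathbb Z}W_j$ by $A[I\times G_2]$-submodules such that
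$$A\Lambda=\bigoplus_j\pi^jW_j.$$
Regard $\overline W_j=W_j/\pi W_j$ as a representation of $G=G_2$. With a variable $\varepsilon$ satisfying $\varepsilon^2=0$, put
$$\operatorname{ch}_y(\Lambda)=\sum_j(1+j\varepsilon)\,\beta(\overline W_j).$$
The *defect* $d_y(\Lambda)=\sum_jj\,\beta(\overline W_j)$ is the coefficient of $\varepsilon$.

We always give $L\langle S\rangle$ the grading in Lemma 2. Tensor products and symmetric powers of diagonal lattices are diagonal, with the induced gradings. Their shapes are $S\times S'$ and the set $\operatorname{Sym}^iS$ of multisets of size $i$. The invariant $\operatorname{ch}_y$ is multiplicative for tensor products.

### Three examples

Let $B,B_1,B_2$ be the set $G$, with $(g,h)\in\Gamma$ sending $s$ to $gsh^{-1}$, $gs$ and $sh^{-1}$ respectively.

- $\mathcal O_X\langle B_2\rangle=R$. Its gradings are concentrated in degree 0, so $d_y(R)=0$.
- $N:=\mathcal O_X\langle B_1\rangle$ is a vector bundle of rank $n$ with trivial $G$-action. It has weight 0, and $[N]-n\in J$.
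- $L\langle B\rangle\cong f_*L$, where a section $b$ of $f_*L$ corresponds to $\sum_{s\in G}s(b)\otimes s$.

For $S=B$, the eigenspace $V_j$ is generated over $AG_2$ by $\sum_{g\in I}\chi(g)^jg$ and is isomorphic to $\operatorname{Ind}_I^G\chi^j$. Write the character ring of $I$ as $\mathbb Z[u]/(u^e-1)$, where $u$ is the Brauer character of $\chi$ modulo $\pi$. Then
$$d_y(L\langle B\rangle)=\operatorname{Ind}_I^G\delta_a(u),\qquad\text{where }\ \delta_a(u)=\sum_{j=a}^{a+e-1}j\,u^j.\tag{2}$$

The classes of the ideals $L$ generate $K_0(G,X)$. Indeed, by Galois descent the generic fibre of a nonzero equivariant bundle has a nonzero invariant vector. The line subbundle through it is isomorphic to some $L$, and we can induct on the rank.

This also recovers Noether's theorem. Lemma 2 gives $A\otimes(f_*L)_y\cong AG$. So $(f_*L)_y$ is free modulo $\mathfrak m$ by the Noether–Deuring theorem, and hence free by Nakayama's lemma.

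## 4. Shape and defects determine the class

**Lemma 3.** *Let $W$ be a finitely generated projective $\kappa G$-module, viewed as a sheaf supported at $y$. Let $Q\to W$ be a surjection with $Q$ locally free. Then its kernel $Q'$ is locally free, and $\iota_y(W)=[Q]-[Q']$ depends only on $W$.*

*Proof.* Put $C=Q'/\mathfrak mQ$. The free $\kappa G$-module $Q/\mathfrak mQ$ is isomorphic to $C\oplus W$, so $C$ is projective. The surjection $Q'/\mathfrak mQ'\to C$ has kernel $\mathfrak mQ/\mathfrak mQ'\cong W$. Hence $Q'/\mathfrak mQ'\cong C\oplus W$ is free. Since $Q'_y$ is torsion-free, it is free by Nakayama's lemma. Away from $y$ we have $Q'=Q$.

Given a second surjection $Q_1\to W$ with kernel $Q_1'$, the fibre product $Q\times_WQ_1$ is an extension of $Q$ by $Q_1'$ and also of $Q_1$ by $Q'$. Thus $[Q]+[Q_1']=[Q_1]+[Q']$. ∎

Such surjections exist with $Q=R^r$, so we obtain a homomorphism $\iota_y\colon K_0(\kappa G)\to\operatorname{Cl}(R)$. We extend shapes and defects linearly to formal sums, with shapes lying in the Burnside ring of $\Gamma$.

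**Proposition 4.** *Let $\theta=\sum_in_i\Lambda_i$ be a finite formal integer combination of locally free diagonal lattices. Suppose that $\theta$ has shape $0$, and that $d_y(\theta)=e_y\ell_y\rho$ with $\ell_y\in\mathbb Z$ at every closed point $y$. Then almost all $\ell_y$ vanish, and*
$$\sum_in_i[\Lambda_i]=\sum_y\ell_y\big([\mathfrak m_yR]-[R]\big)\ \in\ \operatorname{Ind}_1^G\operatorname{Cl}(\mathcal O_Y).$$

*Proof.* Let $S_i$ be the shape of $\Lambda_i$. Choose a nonzero ideal $\mathfrak a\subset\mathcal O_Y$ such that $M_i:=(\mathfrak a\mathcal O_X)\langle S_i\rangle$ is contained in $\Lambda_i$ for all $i$. We first compare $\Lambda=\Lambda_i$ with $M=M_i$ at one point $y$.

The pieces $W_j$ of the grading for $\Lambda$ are $I$-stable, so they split into their intersections with the eigenspaces $V_l$. By Lemma 2, the modules $U_{jl}=W_j\cap V_l$ therefore diagonalize both lattices:
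$$A\Lambda=\bigoplus_{j,l}\pi^jU_{jl},\qquad AM=\bigoplus_{j,l}\pi^lU_{jl}.$$
Here $l$ runs over the $e$ consecutive integers given by Lemma 2, and $l\ge j$ whenever $U_{jl}\neq0$. Each $U_{jl}$ is projective over $AG$, because $A\Lambda$ is free. For $T=(\Lambda/M)_y$ we obtain
$$A\otimes T\cong\bigoplus_{j,l}U_{jl}/\pi^{l-j}U_{jl}.\tag{3}$$

Consider the layers $T_h=\mathfrak m^hT/\mathfrak m^{h+1}T$. By (3) and flatness, $A\otimes T_h=(A/\pi^e)\otimes_\kappa T_h$ has a filtration whose quotients are among the modules $\overline U_{jl}=U_{jl}/\pi U_{jl}$. These are projective over $\kappa G$. Hence $A\otimes T_h$ is projective over $\kappa G$, and so is its direct summand $T_h$.

Put $\tau_{i,y}=\sum_h[T_h]\in K_0(\kappa G)$. The module $A\otimes T_h$ is also filtered by $e$ copies of $(A/\pi)\otimes_\kappa T_h$. Counting composition factors in (3) gives
$$e\,\beta(\tau_{i,y})=\sum_{j,l}(l-j)\,\beta(\overline U_{jl})=d_y(M_i)-d_y(\Lambda_i).\tag{4}$$
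Apply Lemma 3 layer by layer at the finitely many points where $M_i\ne\Lambda_i$. It shows that $M_i$ is locally free and that
$$[\Lambda_i]-[M_i]=\sum_y\iota_y(\tau_{i,y}).\tag{5}$$

The construction $S\mapsto(\mathfrak a\mathcal O_X)\langle S\rangle$ takes disjoint unions to direct sums. Since $\theta$ has shape 0, it follows that $\sum n_i[M_i]=0$ and $\sum n_id_y(M_i)=0$. By (4) and Brauer's theorem, $\sum_in_i\tau_{i,y}=-\ell_y[\kappa G]$. Now sum (5), using $\iota_y(\kappa G)=[R]-[\mathfrak m_yR]$. ∎

## 5. Proof of the Theorem

Both sides of (1) are additive in $\xi$. So we may take $\xi=[L]$ for a $G$-stable fractional ideal $L$, and then $\psi^k(\xi)=[L^k]$. Put $P=L\langle B\rangle\cong f_*L$.

Take variables $\nu$ of weight 0 and $s_i,r_i$ of weight $i\ge1$. Define integer polynomials $z_i,p_i$, homogeneous of weight $i$, by
$$Z(t)=\frac{1+\sum s_it^i}{1+\sum r_it^i}=1+\sum_{i\ge1}z_it^i,\qquad\frac{tZ'(t)}{Z(t)}=\sum_{i\ge1}p_it^i,$$
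and set
$$w=k'p_k-m\,\nu z_k.$$
This polynomial has the following property.

> $(*)$ If a ring homomorphism sends $\nu-n$ and all the $z_i$ into an ideal of square zero, then $w$ and $z_k$ have the same image.

Indeed, in that case $p_k$ becomes $kz_k$ and $\nu z_k$ becomes $nz_k$, while $kk'-mn=1$.

Now substitute
$$\nu=N,\qquad s_i=\operatorname{Sym}^iP,\qquad r_i=\operatorname{Sym}^iR,$$
and read monomials as tensor products. Then $w$ becomes a formal combination of diagonal lattices of weight $k$, which are locally free. The class in $K$, the shape and $\operatorname{ch}_y$ each define a ring homomorphism on the polynomial ring. We evaluate each of them on $w$.

**Step 1: the class of $w$ is $\sigma^k(c(L))$.** The class of $Z(t)$ is $\sigma_t(c(L))\in1+tJ[[t]]$, and $[N]-n\in J$. Apply Lemma 1 and $(*)$.

**Step 2: the shape of $w$ is $k'([B]-[B_2])$.** Let $H\subset\Gamma$ be a subgroup and $S$ a finite $\Gamma$-set. An $H$-fixed multiset in $S$ is a sum of $H$-orbits $O$, which gives the standard formula
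$$\sum_{i\ge0}\big|(\operatorname{Sym}^iS)^H\big|\,t^i=\prod_O(1-t^{|O|})^{-1}.$$
After applying $t\frac{d}{dt}\log$, the coefficient of $t^k$ is the sum of $|O|$ over the orbits whose length divides $k$. Since $k$ is prime to $|\Gamma|$, this sum is $|S^H|$. By Burnside's theorem, $p_k$ has shape $[B]-[B_2]$.

The fixed point counts of the shape of $\nu z_k$ all vanish. If $H\not\subset G_2$, this is because $B_1^H$ is empty. If $H\subset G_2$, then $B=B_2$ as $H$-sets, so $Z(t)$ maps to 1. Hence $\nu z_k$ has shape 0.

**Step 3: $d_y(w)=\operatorname{Ind}_I^G\delta_a(u^k)$, where $a$ is the valuation of $L$ at $x$.** Let $g\in G$ have order invertible in $\kappa$. List with multiplicity the pairs $(j,\zeta)$, where $\zeta$ is a lifted eigenvalue of $g$ on the piece $\overline W_j$ belonging to $P$. The same eigenvalues occur for $R$, all in degree 0, because $B=B_2$ as $G_2$-sets. Monomials in an eigenbasis form an eigenbasis of each symmetric power. Therefore
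$$\operatorname{ch}_y(Z(t))(g)=\prod_{(j,\zeta)}\frac{1-\zeta t}{1-(1+j\varepsilon)\zeta t}=1+\varepsilon\sum_{(j,\zeta)}\frac{j\zeta t}{1-\zeta t}=1+\varepsilon\sum_{i\ge1}d_y(P)(g^i)\,t^i.$$
Also $\operatorname{ch}_y(N)\equiv n$ modulo $\varepsilon$. So $(*)$ gives $d_y(w)(g)=d_y(P)(g^k)$. An element of $G$ lies in $I$ exactly when its $k$-th power does. The claim now follows from (2) and the formula for an induced character.

**Step 4: comparison with the right side of (1).** Put
$$\theta=w-\sum_{i=0}^{k'-1}\Big((\mathcal D^{-ik}L^k)\langle B\rangle-R\Big).$$
By Step 1, the class of $\theta$ is the left side of (1) minus the right side. By Step 2, its shape is 0. The ideal $\mathcal D^{-ik}L^k$ has valuation $a_i=ka-ik(e-1)$ at $x$. So by Step 3 and (2),
$$d_y(\theta)=\operatorname{Ind}_I^G\eta,\qquad\text{where }\ \eta=\delta_a(u^k)-\sum_{i=0}^{k'-1}\delta_{a_i}(u).$$

Let $\omega=1+u+\dots+u^{e-1}$. In $\mathbb Z[u]/(u^e-1)$, telescoping gives
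$$(u-1)\,\delta_b(u)=e\,u^b-\omega\qquad\text{for all }b\in\mathbb Z.$$
Take $b=a$ and apply the automorphism $u\mapsto u^k$, which fixes $\omega$. Then multiply by $\sum_{i=0}^{k'-1}u^{ik}$. Since $u^{kk'}=u$ and $a_i\equiv ka+ik\pmod e$, we get
$$(u-1)\,\delta_a(u^k)=\sum_{i=0}^{k'-1}(e\,u^{a_i}-\omega)=(u-1)\sum_{i=0}^{k'-1}\delta_{a_i}(u).$$
Thus $(u-1)\eta=0$, so $\eta=q\,\omega$ for an integer $q$. Setting $u=1$ and using $\delta_b(1)=e\,(b+\frac{e-1}2)$ gives
$$q=a+\frac{e-1}2-\sum_{i=0}^{k'-1}\Big(a_i+\frac{e-1}2\Big)=mn\Big(\frac{(e-1)(k'-1)}2-a\Big).$$
The last bracket is an integer, because the coprime numbers $e$ and $k'$ are not both even. As $e$ divides $n$, it divides $q$.

Since $\operatorname{Ind}_I^G\omega=\rho$, we have $d_y(\theta)=e\ell_y\rho$ with $\ell_y=q/e\in\mathbb Z$. By Proposition 4, the class of $\theta$ lies in $\operatorname{Ind}_1^G\operatorname{Cl}(\mathcal O_Y)$. This proves (1). ∎

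**Remark.** The proof also identifies the induced term. If $L$ has valuation $a_y$ at the points above $y$, then in $\operatorname{Cl}(R)$ itself
$$\sigma^k(c(L))-\sum_{i=0}^{k'-1}c(\mathcal D^{-ik}L^k)=\sum_y\frac{kk'-1}{e_y}\Big(\frac{(e_y-1)(k'-1)}2-a_y\Big)\big([\mathfrak m_yR]-[R]\big).$$
In particular, $\sigma^k(c(\mathcal O_X))=k'\,c(\mathcal O_X)$ for every unramified cover, whether or not $G$ is abelian.
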